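\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathrm U}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Capelli Identities for Twisted Quantized Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
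We prove $q$-analogues of the Capelli identities of Molev and Nazarov for the quantum dual pairs $(\U'_q(\so_N),\U_q(\spp_{2m}))$ and $(\U'_q(\spp_N),\U_q(\so_{2m}))$, for all $N$ and $m$ and in every degree. The classical identities are recovered at $q=1$.
\end{abstract}

\section{Introduction}

The Capelli identity [C] describes how certain central elements of $\U(\gl_N)$ act on polynomials in the entries of an $m\times N$ matrix: they act as sums of products $\det[x]\det[\partial]$. Molev and Nazarov [MN] found its counterpart for $\g=\so_N$ and $\g=\spp_N$. They singled out central elements $C_k$ and $D_k$ of $\U(\g)$ whose eigenvalues are factorial elementary and complete symmetric polynomials. For $\so_N$ their result [MN, Theorems 4.1 and 4.4] has the form
\begin{equation}\label{class}
C_k=(-1)^k\sum_I\Phi_I\Phi_{I^*},\qquad
\gamma(\Phi_I)=\sum\pm\det[x]\det[\partial],\qquad
\gamma'(C_k')=\sum_l f_{kl}\,\gamma(C_l).
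\end{equation}
Here the $\Phi_I$ are Pfaffians in the generators, $\gamma$ and $\gamma'$ are the commuting actions of $\so_N$ and $\spp_{2m}$ on polynomials, $C_k'$ is the analogue of $C_k$ for $\spp_{2m}$, and the $f_{kl}$ are explicit products. For $\spp_N$ there are similar formulas for $D_k$, with Hafnians and permanents [MN, Theorems 5.1 and 5.3]. For later work on these elements and identities see [I, IMR].

It was asked in [MN] whether all the results of that paper have $q$-analogues. The question of $q$-analogues of the Capelli identities was raised again by Molev, Ragoucy and Sorba [MRS]. For $\gl_N$ the answer is known [NUW1, GPS]. For $\so_N$ and $\spp_N$ the relevant deformation is the coideal subalgebra $\U'_q(\g)\subset\U_q(\gl_N)$ of Gavrilik and Klimyk [GK] and Noumi [No]. Noumi, Umeda and Wakayama [NUW2] treated $\g=\so_N$ with $m=1$, where only $k=1$ occurs. As far as we know, this has remained the only case in which the identity was established. Two ingredients have appeared since. Gavrilik and Iorgov [GI] gave central elements of $\U_q'(\so_N)$ built from quantum Pfaffians and stated their eigenvalues; see also [MR]. Sartori and Tubbenhauer [ST] constructed the quantum dual pairs for all $m$.

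We settle the general case. For example, \eqref{class} becomes
\begin{gather*}
C_k=(-1)^kq^{k(2k-3)}\sum_I\Phi_I^*\Phi_I,\qquad
\gamma(\Phi_I)=(-1)^kq^{k(3-k)/2}\sum_A\sum_{J\sqcup K=I}(-q)^{-\inv(JK)}\,\hat x_{AJ}\,\partial_{AK},\\
\gamma'(C'_k)=\sum_{l=0}^k\gamma(C_l)\qb{m-l}{k-l}\prod_{i=0}^{k-l-1}\bigl[m+1-\tfrac N2-i\bigr]\bigl[\tfrac N2-l-i\bigr].
\end{gather*}
Here $\hat x_{AJ}$ and $\partial_{AK}$ are quantum minors in deformed coordinates and derivatives, and the brackets denote $q$-numbers.

Section 2 defines $C_k$ and $D_k$ by their eigenvalues and sets up a calculus of intertwining operators. In Section 3 we express both families through the generators of $\U'_q(\g)$. The orthogonal case of Theorem \ref{T31} is the result of [GI] in another normalization. We believe that its symplectic case, and Theorem \ref{T32}, are new. The latter gives formulas of Hafnian type for $D_k$ when $\g=\so_N$ and of Pfaffian type for $C_k$ when $\g=\spp_N$. It was remarked in [MN] that such formulas do not seem to exist classically. Ours have no term-by-term limit at $q=1$, so they replace the trace formulas of [MN, Theorems 3.2 and 3.3] and do not deform them.

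Section 4 contains the Capelli identities for both families, Theorems \ref{T41} and \ref{T42}. In Section 5 we transfer them to the Drinfeld--Jimbo algebras $\U_q(\spp_{2m})$ and $\U_q(\so_{2m})$; see Theorem \ref{T54}. In Section 6 we identify the generating function of the $C_k$ with the Sklyanin determinant of [MRS]. This is the $q$-analogue of [MN, Theorem 6.2].

The proofs in [MN] use the adjoint action and leading symbols. We use instead a recurrence that describes how a central element changes when a module is tensored with the vector representation. This idea, and the operators $y_p$ below, are modelled on Nazarov's work [Na] on the Brauer algebra. The underlying relations are those of the $q$-Brauer algebra of Molev [M] and Wenzl [W]; see [ST, SSS] for categorical versions.

\section{Two families of central elements in $\U'_q(\g)$}

Throughout, $q$ is a positive transcendental number and all vector spaces are real. Our identities have coefficients in $\mathbb Q(q^{1/2})$, so they hold equally for an indeterminate $q$. Put
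\[
z=q-q^{-1},\qquad [x]=\frac{q^x-q^{-x}}z,\qquad \{x\}=q^x+q^{-x},\qquad \br w=\frac{w+w^{-1}-2}{z^2}.
\]
Thus $\br{q^{2x}}=[x]^2$. Factorials and binomial coefficients are formed from the numbers $[k]$.

Let $V$ be a Euclidean space with orthonormal basis $e_1,\dots,e_N$. A star will denote the adjoint. Define a self-adjoint operator $R$ on $V\ot V$ by
\[
R(e_i\ot e_i)=q\,e_i\ot e_i,\quad R(e_i\ot e_j)=e_j\ot e_i,\quad R(e_j\ot e_i)=e_i\ot e_j+z\,e_j\ot e_i\qquad(i<j).
\]
Then $R-R^{-1}=z$. Its copies $R_p$ in the factors $p,p+1$ give an action on $V^{\ot d}$ of the semisimple Hecke algebra $\Hc_d$; see [Ji].

For $\g=\so_N$ put $\ep=1$ and $j'=j$. For $\g=\spp_N$ put $\ep=-1$ and let $j\mapsto j'$ exchange $2i-1$ with $2i$. The sets $\{j,j'\}$ will be called \emph{blocks}. Put
\[
r=\ep q^{\ep},\qquad h=\frac{N+1-\ep}2,\qquad
\om=\sum_{i,j}\om_{ij}\,e_i\ot e_j=\sum_j\ep^jq^{\,j-(N+1)/2}\,e_{j'}\ot e_j .
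\]

\begin{lemma}\label{L21}
We have $R\om=r\om$, $\om^*\om=[N]$, $(\om^*\ot1)R_2^{\pm1}(\om\ot1)=q^{\pm N}$ and
\begin{equation}\label{RE}
R_1R_2^{-1}(\om\ot\om)=R_3R_2^{-1}(\om\ot\om).
\end{equation}
\end{lemma}

\begin{proof}
The first two equalities are immediate. For any matrix $[m_{jk}]$, the operator on the left of \eqref{skew} below has off-diagonal entries $m_{jk}$ and diagonal entries $q\,m_{kk}+z\sum_{j>k}m_{jj}$. Hence
\begin{equation}\label{skew}
\sum_{j,k}m_{jk}\,(e_j^*\ot1)R(e_k\ot1)=q^N\quad\Longleftrightarrow\quad m_{jk}=q^{2k-N-1}\delta_{jk}.
\end{equation}
Taking $m_{jk}=\sum_i\om_{ij}\om_{ik}$ and using $R^{-1}=R-z$, we get the third equality.

Write $\om=\sum\om_\alpha$ as a sum over blocks, and indicate tensor positions by superscripts. For $\alpha<\beta$, both operators in \eqref{RE} send $\om_\alpha\ot\om_\beta+\om_\beta\ot\om_\alpha$ to
\[
\om_\alpha^{14}\om_\beta^{23}+\om_\beta^{14}\om_\alpha^{23}+z\,\om_\beta^{13}\om_\alpha^{24}-zr\,\om_\alpha^{12}\om_\beta^{34}.
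\]
The vector $\om_\alpha\ot\om_\alpha$ generates the simple $\Hc_4$-module of shape $(4)$ or $(2,2)$, and $R_1=R_3$ in each of these.
\end{proof}

Define operators $\ell^\pm_{ik}$ and $s_{ij}$ on $\bigoplus_dV^{\ot d}$ by
\[
R_d^{\pm1}\cdots R_1^{\pm1}(e_k\ot v)=\sum_i\ell^\pm_{ik}v\ot e_i\quad(v\in V^{\ot d}),\qquad
s_{ij}=\sum_{k,l}\om_{kl}\,\ell^+_{ik}\ell^-_{jl}.
\]
They commute with $\Hc_d$ by the braid relations. We have $\ell^+_{ik}=\ell^-_{ki}=0$ for $i>k$, and $\ell^+_{ii}\ell^-_{ii}=1$. The $\ell^\pm_{ik}$ are the usual matrix generators of $\U_q(\gl_N)$ in its faithful representation on tensors. Following [No], let $\U_q'(\g)$ be the subalgebra generated by the $s_{ij}$. A map commuting with all $s_{ij}$ is called \emph{equivariant}.

For $M=V^{\ot d}$ define $S_M:M\to M\ot V\ot V$ by
\begin{equation}\label{SM}
S_Mv=\sum_{i,j}s_{ij}v\ot e_i\ot e_j=(R_d\cdots R_1)(R_{d+1}^{-1}\cdots R_2^{-1})(\om\ot v).
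\end{equation}
Unless stated otherwise, in $M\ot V^{\ot k}$ we number only the $k$ factors that follow $M$. Let $S_p=S_{M\ot V^{\ot(p-1)}}\ot1$. This operator creates two factors with the numbers $p,p+1$. Since $M$ is arbitrary, every relation below remains true when all its subscripts are increased by the same amount.

\begin{proposition}\label{P22}
The algebra $\U'_q(\g)$ is closed under adjoints. The maps $R_p,S_p,S_p^*$ are equivariant, and
\begin{equation}\label{basic}
S_2=R_1R_2^{-1}S_1,\qquad S_1^*R_1S_1=r[N],\qquad S_1^*R_2^{\pm1}R_1S_1=rq^{\pm N}.
\end{equation}
\end{proposition}

\begin{proof}
The first relation is clear from \eqref{SM}. For the other two, number all the factors and let $\beta$ be the braid in \eqref{SM}. Put $\bar\beta=(\beta^*)^{-1}=(R_d^{-1}\cdots R_1^{-1})(R_{d+1}\cdots R_2)$. The braid relations give
\[
R_{d+1}\beta=\bar\beta R_1,\qquad \bar\beta^{-1}R_{d+2}\bar\beta=(R_{d+2}\cdots R_3)\,R_2\,(R_{d+2}\cdots R_3)^{-1}.
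\]
So both relations reduce to Lemma \ref{L21}.

The components $\bar s_{ij}=\sum\om_{kl}\ell^-_{ik}\ell^+_{jl}$ of $r^{-1}R_1S_1$ lie in $\U'_q(\g)$. By \eqref{skew} and \eqref{basic},
\begin{equation}\label{inverse}
\sum_is_{ij}^*\,\bar s_{ik}=q^{2k-N-1}\delta_{jk}.
\end{equation}
The two matrices multiplied here are block lower triangular. Suppose that $s_{ij}^*\in\U'_q(\g)$ whenever $i,j$ are in one block. Then the diagonal blocks of $[\bar s_{ij}]$ are invertible over $\U_q'(\g)$. Hence so is the whole matrix, and all $s_{ij}^*$ lie in $\U'_q(\g)$.

For $\so_N$ the $s_{ii}$ are scalars, so the supposition holds. For $\spp_N$ consider the block $\{1,2\}$; the others are alike. Put $k_i=\ell^+_{ii}$. The elements $s_{11},s_{22},s_{21},s_{12}$ are proportional to
\[
\ell^+_{12}k_1^{-1},\qquad k_2\ell^-_{21},\qquad k_2k_1^{-1},\qquad qk_1k_2^{-1}-\ell^+_{12}\ell^-_{21}.
\]
In terms of the matrix units $e_{ij}$ we have
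\[
\ell^+_{12}=z\sum_pk_2^{\ot(p-1)}\ot e_{21}\ot k_1^{\ot(d-p)},\qquad
\ell^-_{21}=-z\sum_p(k_1^{-1})^{\ot(p-1)}\ot e_{12}\ot(k_2^{-1})^{\ot(d-p)}.
\]
Thus $(\ell^+_{12})^*=-q^{-1}k_1k_2\ell^-_{21}$, and $k_1k_2$ commutes with both operators. It follows that $s_{12},s_{21}$ are self-adjoint and that $s_{11}^*$ is proportional to $s_{22}$.

By the first relation in \eqref{basic}, $f\ot1$ is equivariant whenever $f$ is. The equality \eqref{RE} says that $\om:\mathbb R\to V\ot V$ is equivariant. So $S_p$ is equivariant by \eqref{SM}, and then so is its adjoint.
\end{proof}

Equivariance gives the following \emph{commutation rule}. If one of the operators $R_p,S_p,S_p^*$ is placed entirely to the left of another, then the two commute after the evident renumbering. For example,
\[
S_1S_p=S_{p+2}S_1,\qquad S_1S_p^*=S_{p+2}^*S_1,\qquad S_1R_p=R_{p+2}S_1,\qquad R_1S_3=S_3R_1.
\]
Put $\zeta=rq^{-N}$. From \eqref{basic} we get
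\begin{equation}\label{slide}
R_1^{-1}S_2=R_2^{-1}S_1,\qquad R_1R_2S_2=R_2R_1S_1,\qquad S_1^*S_2=S_2^*S_1=\zeta.
\end{equation}
Define $y_p=q^{-\ep}S_{p+1}^*R_{p+1}S_p$. It obeys the commutation rule as an operator placed at the factor $p$.

\begin{lemma}\label{L23}
The operators $y_p$ are self-adjoint and invertible, and
\begin{gather}
S_2^*R_2S_1=q^\ep y_1,\qquad S_1^*R_1S_2=q^\ep y_1^{-1},\label{y1}\\
R_1S_1=\ep q^Ny_1^{-1}S_1=\ep q^Ny_2S_1,\label{y2}\\
y_2=R_1y_1R_1-zq^{-\ep}R_1S_1S_1^*R_1.\label{y3}
\end{gather}
\end{lemma}

\begin{proof}
Put $a_1=S_1^*R_1S_2$ and $b_p=q^\ep y_p$. By \eqref{slide} we have $a_1=S_1^*R_2^{-1}S_1+z\zeta$ and $b_1=S_2^*R_1^{-1}S_2+z\zeta$, so both are self-adjoint. Using their adjoint expressions and $S_1S_1=S_3S_1$, we find
\[
a_1S_1=S_2^*R_1S_3S_1=\zeta R_1S_1,\qquad b_2S_1=S_2^*R_3S_1S_1=\zeta R_1S_1.
\]
Therefore $b_1a_1=S_1^*R_1b_3S_2=\zeta S_1^*R_1R_2S_2=\zeta S_1^*R_2R_1S_1=q^{2\ep}$. This proves \eqref{y1} and \eqref{y2}. Finally, $b_2=R_1S_3^*R_3(R_2-z)S_1$, and $S_3^*R_3R_2=S_2^*R_2R_3$ by \eqref{slide}. The commutation rule now gives \eqref{y3}.
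\end{proof}

Let $\Tc_d\subset V^{\ot d}$ be the space of \emph{traceless tensors}, that is, the orthogonal complement of $\Hc_d(\om\ot V^{\ot(d-2)})$. For a partition $\la$ of $d$, let $V_\la$ be the multiplicity space in $\Tc_d$ of the simple $\Hc_d$-module of shape $\la$. It is a $\U'_q(\g)$-module, possibly zero. By induction on $d$, an element of $\U'_q(\g)$ that kills every $V_\la$ kills every $V^{\ot d}$, and so is zero.

Hence there is at most one series $C(u)\in\U'_q(\g)[[u^{-1}]]$ that acts on each $V_\la$ as the scalar
\begin{equation}\label{eig}
\prod_{i\ge1}\frac{u-[\la_i+h-i]^2}{u-[h-i]^2}.
\end{equation}
We show in the next section that it exists. Define the central elements $C_k$ and $D_k$ by
\begin{equation}\label{CD}
C(u)=\sum_{k\ge0}\frac{C_k}{\prod_{j=1}^k(u-[h-j]^2)},\qquad
C(u)^{-1}=\sum_{k\ge0}\frac{D_k}{\prod_{j=0}^{k-1}(u-[h+j]^2)}.
\end{equation}
Let $n=\lfloor N/2\rfloor$ and let $\la$ have at most $n$ parts. By [MN, Proposition 2.3], the eigenvalues of $(-1)^kC_k$ and $D_k$ on $V_\la$ are the factorial elementary and complete symmetric polynomials in the $n$ numbers $[\la_i+h-i]^2$, with parameters $[h-n]^2,[h-n+1]^2,\dots$. At $q=1$ this is the definition used in [MN].

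\section{Formulas for $C_k$ and $D_k$ in terms of the generators}

Fix a sign $\theta=\pm1$ and put $\kappa=-\theta q^{-\theta}$. This is one of the two eigenvalues of $R$, and $\kappa\ne r$ exactly when $\theta=\ep$. Call a sequence of indices \emph{admissible} if it increases strictly for $\theta=1$, or weakly for $\theta=-1$. We write $\mathbf j\sim I$ when $\mathbf j$ runs through the distinct rearrangements of $I$, and $\inv\mathbf j$ for the number of inversions. For an admissible $I$ of length $l$ with multiplicities $f_1,f_2,\dots$ put
\[
\mu(I)=[l]!\Big/\sum_{\mathbf j\sim I}\kappa^{2\inv\mathbf j}=q^{\,\theta\sum_{i<j}f_if_j}\prod_i[f_i]!\,.
\]
For admissible $I$ of length $2k$ define
\[
\Phi_I=\frac1{z^k[k]!}\sum_{\mathbf j\sim I}\kappa^{\inv\mathbf j}\,s_{j_1j_2}\cdots s_{j_{2k-1}j_{2k}},\qquad
G_k^{\theta}=(-\theta q^{-\ep-\theta})^k\sum_I\mu(I)\,\Phi_I^*\Phi_I .
\]
Thus $\Phi_I$ is a quantum Pfaffian for $\theta=1$ and a quantum Hafnian for $\theta=-1$. By \eqref{inverse}, $\Phi_I^*$ is a similar expression in the entries of the inverse of $[\bar s_{ij}]$.

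\begin{theorem}\label{T31}
The series $C(u)$ exists. We have $C_k=G_k^{+}$ for $\g=\so_N$, and $D_k=G_k^{-}$ for $\g=\spp_N$.
\end{theorem}

\begin{theorem}\label{T32}
The element $D_k$ for $\g=\so_N$, and the element $C_k$ for $\g=\spp_N$, equals
\[
\sum_{j=0}^k(-1)^{k-j}\,G_j^{-\ep}\,\prod_{i=1}^{k-j}\frac{\{i-2\}\,[\ep N+2j+2i-2]}{z^2\,[i]}.
\]
\end{theorem}

Both theorems will follow from the next two propositions. Put $t=q^\theta$ and $\sigma_p=\theta R_p$. Let $P_l$ be the orthogonal projector onto the subspace where $R_1,\dots,R_{l-1}$ all equal $\kappa$. Then $P_l\sigma_p=-t^{-1}P_l$ for $p<l$, and we have the standard formulas
\begin{equation}\label{proj}
[l]P_l=P_{l-1}\sum_{j=0}^{l-1}(-1)^jt^{\,l-1-j}\sigma_{l-1}\cdots\sigma_{l-j},\qquad
[l+1]P_{l+1}=t^lP_l-[l]P_l\sigma_lP_l.
\end{equation}
The vectors $\sum_{\mathbf j\sim I}\kappa^{\inv\mathbf j}e_{j_1}\ot\dots\ot e_{j_l}$ form an orthogonal basis in the image of $P_l$. Hence on every $M$
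\begin{equation}\label{Gk}
G_k^\theta=\nu_k\,(S_1^*)^kP_{2k}S_1^k,\qquad \nu_k=(-\theta q^{-\ep-\theta})^k\frac{[2k]!}{z^{2k}\,[k]!^{\,2}}.
\end{equation}
This map is equivariant, so $G_k^\theta$ is central in $\U'_q(\g)$. We first expand $\Phi_I$ along its last index.

\begin{proposition}\label{P33}
Put $Y_k(\sigma)=(t^k-t^{1-k}\sigma)/\{k\}$. Then $P_{2k}S_1^k=P_{2k-1}Y_k(\sigma_{2k-1})S_1^k$.
\end{proposition}

\begin{proof}
For $k=1$ this is \eqref{proj}. Let $l=2k>2$ and note that $S_1^k=S_{l-1}S_1^{k-1}$. By \eqref{proj} and induction,
\[
[l]P_lS_1^k=P_{l-1}(t^{l-1}-t^{l-2}\sigma_{l-1})S_1^k+[l-2]\,P_{l-1}\sigma_{l-1}\sigma_{l-2}S_{l-1}Y_{k-1}(\sigma_{l-3})S_1^{k-1}.
\]
By \eqref{slide} we have $\sigma_{l-1}\sigma_{l-2}S_{l-1}=S_{l-2}+(t-t^{-1})\sigma_{l-1}S_{l-1}$. In the first resulting term use
\[
P_{l-1}S_{l-2}=P_{l-1}S_{l-3},\qquad S_{l-3}Y_{k-1}(\sigma_{l-3})S_1^{k-1}=Y_{k-1}(\sigma_{l-1})S_1^k.
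\]
In the second, $Y_{k-1}(\sigma_{l-3})$ moves up to $P_{l-1}$ and becomes $Y_{k-1}(-t^{-1})=1$. It remains to observe that
\[
t^{l-1}-t^{l-2}\sigma+[l-2]\bigl(Y_{k-1}(\sigma)+(t-t^{-1})\sigma\bigr)=[l]\,Y_k(\sigma).\qedhere
\]
\end{proof}

Put $b_k=\br{\theta\ep q^{N-2\theta k}}$ and $G^\theta(u)=\sum_{k\ge0}G_k^\theta\big/\prod_{j=1}^k(u-b_j)$.

\begin{proposition}\label{P34}
On $M\ot V$, with $y=y_1$, we have
\begin{equation}\label{rec}
G^\theta(u)\big|_{M\ot V}=\left(\frac{u-\br{qy}}{u-\br{y/q}}\right)^{\!\theta}\cdot\bigl(G^\theta(u)\big|_M\ot1\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Consider the operators $Q_k=\nu_k[2k+1]\,(S_1^*)^kP_{2k+1}S_1^k$ on $M\ot V$. Let $l=2k>0$. By \eqref{slide},
\[
P_l\sigma_lS_{l-1}=P_l\bigl((t-t^{-1})S_{l-1}-tS_l\bigr),\qquad P_l\sigma_l\sigma_{l-1}S_{l-1}=-t^{-1}P_l\sigma_lS_l.
\]
Together with \eqref{proj} and Proposition \ref{P33}, this gives
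\begin{align*}
[l+1]P_{l+1}S_1^k&=t^lP_lS_1^k-[k]\,P_l\sigma_l(t^k-t^{1-k}\sigma_{l-1})S_{l-1}S_1^{k-1}\\
&=P_lS_1^k+[k]\,P_l(t^{k+1}-t^{-k}\sigma_l)S_lS_1^{k-1}.
\end{align*}
Multiply on the left by $(S_1^*)^k$. By \eqref{y2} we may replace $\sigma_l$ with $\theta\ep q^Ny_{l+1}$. The operator $y_{l+1}$ then moves to the far left and becomes $y$. Next, the adjoint of Proposition \ref{P33}, with \eqref{slide} and \eqref{y1}, yields
\begin{align*}
(S_1^*)^kP_lS_lS_1^{k-1}&=(S_1^*)^{k-1}\,S_{l-1}^*Y_k(\sigma_{l-1})S_l\,P_{l-1}S_1^{k-1}\\
&=\zeta\,Y_k(\theta\ep q^Ny^{-1})\,(S_1^*)^{k-1}P_{l-1}S_1^{k-1}.
\end{align*}
Since
\[
\zeta\,(t^{k+1}-t^{-k}\theta\ep q^Ny)(t^k-t^{1-k}\theta\ep q^Ny^{-1})=-\theta q^{\ep+\theta}z^2\bigl(\br{y/t}-b_k\bigr),
\]
we obtain
\begin{equation}\label{Q1}
Q_k=G_k^\theta\big|_M\ot1+\bigl(\br{y/t}-b_k\bigr)Q_{k-1}.
\end{equation}

The derivation of \eqref{Q1}, including Proposition \ref{P33}, used only the Hecke relations, the commutation rule, the relations \eqref{slide}--\eqref{y2} and their adjoints. This list is unchanged if we read the numbered factors from right to left and replace each $y$ with its inverse. So the reflected identity also holds. The reflection preserves $P_{2k+1}$ and replaces $S_1^k$ on $M\ot V$ with $S_2^k$. By \eqref{basic}, $S_2^k$ is $S_1^k$ multiplied on the left by a product of the $R_p^{\pm1}$ with total exponent zero. Hence $Q_k$ is preserved. By \eqref{Gk}, the operator $G_k^\theta|_M\ot1$ is reflected to $G_k^\theta|_{M\ot V}$. Thus
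\begin{equation}\label{Q2}
Q_k=G_k^\theta\big|_{M\ot V}+\bigl(\br{ty}-b_k\bigr)Q_{k-1}.
\end{equation}
Put $Q(u)=\sum_{k\ge0}Q_k\big/\prod_{j=1}^{k+1}(u-b_j)$. As $Q_0=1$, the relations \eqref{Q1} and \eqref{Q2} say that
\[
G^\theta(u)|_M\ot1=(u-\br{y/t})\,Q(u),\qquad G^\theta(u)|_{M\ot V}=(u-\br{ty})\,Q(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T31}]
Take $\theta=\ep$ and $M=\mathbb R$. Then $P_2\om=0$, so $G^\ep(u)=1$ on $M$. Also $y_1=q^{N-\ep}$ by \eqref{y2}. On $\Tc_d$ all $S_p^*$ vanish, so $y_{p+1}=R_py_pR_p$ there by \eqref{y3}. Thus the $q^{\ep-N}y_p$ act on $\Tc_d$ as the Jucys--Murphy elements of $\Hc_d$. In the component of shape $\la$, the joint eigenvalues of the $y_p$ are therefore the numbers $q^{2(h-i+j)-1}$, where $(i,j)$ runs through the boxes of $\la$. By \eqref{rec}, the series $G^\ep(u)^\ep$ acts on $V_\la$ as
\[
\prod_{(i,j)\in\la}\frac{u-[h-i+j]^2}{u-[h-i+j-1]^2},
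\]
which equals \eqref{eig}. So $C(u)=G^\ep(u)^\ep$. Finally, $b_k=[h-k]^2$ for $\so_N$ and $b_k=[h+k-1]^2$ for $\spp_N$, as required by \eqref{CD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T32}]
Take $\theta=-\ep$. Put $\delta=\ep N$ and $a_j=\br{q^{\delta+2j}}$. Denote the elements in question by $H_k$. Then
\[
C(u)^{-\ep}=\sum_{j\ge0}\frac{H_j}{(u-a_0)\cdots(u-a_{j-1})},\qquad a_j-b_k=\frac{\{\delta+j+k\}\{k-j\}}{z^2}.
\]
By \eqref{rec} we have $G^\theta(u)=g(u)\,C(u)^{-\ep}$, where $g(u)$ is the value of $G^\theta(u)$ on $M=\mathbb R$. Let $g_k$ be the value of $G_k^\theta$ there.

For $M=\mathbb R$ the relation \eqref{Q1} reads $Q_k=g_k+(a_0-b_k)Q_{k-1}$, so the $Q_k$ are scalars. We compute $r^{-1}S_1^*R_1(Q_k\ot1)S_1=[N]Q_k$ in a second way. By \eqref{basic} and \eqref{slide}, $S_2^*R_2R_1S_2=\zeta+zr[N]=rq^N$. So \eqref{proj} gives, for $l=2k$,
\[
r^{-1}[l+1]\,S_{l+1}^*R_{l+1}P_{l+1}S_{l+1}=\bigl(t^l[N]-\theta[l]q^N\bigr)P_l=[N-\theta l]\,P_l.
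\]
Hence $[\delta]Q_k=[\delta+2k]g_k$. Now put
\[
m_{kj}=\prod_{i=1}^{k-j}\frac{\{i\}\,[\delta+2j+2i-2]}{z^2\,[i]}\quad(k\ge j),\qquad m_{kj}=0\quad(k<j).
\]
The identity $[\delta+2k]-[\delta+2j]=[k-j]\{\delta+j+k\}$ shows both that $g_k=m_{k0}$ and that $m_{kj}=m_{k+1,j+1}-(a_j-b_k)m_{k,j+1}$. By induction on $j$,
\[
\frac{g(u)}{(u-a_0)\cdots(u-a_{j-1})}=\sum_k\frac{m_{kj}}{(u-b_1)\cdots(u-b_k)}.
\]
Therefore $G_k^\theta=\sum_jm_{kj}H_j$. This triangular system is inverted by the formula in the theorem, because
\[
\sum_{s\ge0}x^s\prod_{i=1}^s\frac{\{i\}}{[i]}\ \cdot\ \sum_{s\ge0}(-x)^s\prod_{i=1}^s\frac{\{i-2\}}{[i]}=1.
\]
To check the last equality we may assume that $q<1$. By the $q$-binomial theorem, the two series are then $(q^2zx;q^2)_\infty/(-zx;q^2)_\infty$ and its reciprocal.
\end{proof}

\section{Capelli identities for $\U_q'(\so_N)$ and $\U_q'(\spp_N)$}

Fix $m\ge1$. Let $\Pc$ be the algebra of quantum $m\times N$ matrices. It has generators $x_{ai}$ and, for $a<b$ and $i<j$, the relations
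\[
x_{aj}x_{ai}=qx_{ai}x_{aj},\quad x_{bi}x_{ai}=qx_{ai}x_{bi},\quad x_{bi}x_{aj}=x_{aj}x_{bi},\quad x_{bj}x_{ai}=x_{ai}x_{bj}+zx_{aj}x_{bi}.
\]
Let $W$ have an orthonormal basis $w_1,\dots,w_m$, define $R$ on $W\ot W$ as before, and write $x_{ai}=w_a\ot e_i$. The component $\Pc_d$ of degree $d$ is the quotient of $W^{\ot d}\ot V^{\ot d}$ by the relations $R_pw\ot v=w\ot R_pv$. So the $\ell^\pm_{ik}$ act on $\Pc$, and we obtain a representation $\gamma$ of $\U'_q(\g)$. The operators and relations of Section 2 make sense with $\Pc$ in place of $M$.

Equip $\Pc_d$ with the form $\sum_\tau(w,R_\tau w')(v,R_\tau v')$, where $R_\tau$ runs through the standard basis of $\Hc_d$. It is well defined because $(1+R\ot R)(R\ot1-1\ot R)=0$. If $w$ is a basis tensor with weakly increasing indices, then $(w,R_\tau w)=q^{\inv\tau}$ when $\tau$ fixes the sequence of indices, and $(w,R_\tau w)=0$ otherwise. Apply this to $W$, and then to $V$ within each row. We find that the lexicographically ordered monomials $\prod x_{ai}^{k_{ai}}$ form an orthogonal basis with squared norms
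\begin{equation}\label{norm}
\prod_{a,i}\,(1)_q(2)_q\cdots(k_{ai})_q,\qquad (k)_q=\frac{1-q^{2k}}{1-q^2}.
\end{equation}
So the form is positive definite. Its definition shows that $\gamma$ preserves adjoints.

Let $\partial_{ai}$ be the adjoint of right multiplication by $x_{ai}$, and put
\[
\hat x_{aj}f=\sum_{i,k,l}\om_{kl}\,(\ell^-_{ik}\ell^-_{jl}f)\,x_{ai}.
\]
At $q=1$ these operators become $\partial/\partial x_{ai}$ and multiplication by $\ep^jx_{aj'}$. For admissible sequences $A=(a_1,\dots,a_k)$ in $\{1,\dots,m\}$ and $J$ in $\{1,\dots,N\}$ of the same length, put
\[
\hat x_{AJ}=\sum_{\mathbf j\sim J}\kappa^{\inv\mathbf j}\,\hat x_{a_kj_1}\cdots\hat x_{a_1j_k},\qquad
\partial_{AJ}=\sum_{\mathbf j\sim J}\kappa^{\inv\mathbf j}\,\partial_{a_1j_1}\cdots\partial_{a_kj_k}.
\]
These are quantum minors for $\theta=1$ and quantum permanents for $\theta=-1$. For admissible $I$ of length $2k$ define the normally ordered operator
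\[
\Theta_I=\kappa^{-k}\sum_A\frac1{\mu(A)}\sum_{J,K}\kappa^{\inv(JK)}\,\hat x_{AJ}\,\partial_{AK}.
\]
Here $A,J,K$ are admissible of length $k$, and the concatenation $JK$ is a rearrangement of $I$.

\begin{theorem}\label{T41}
Let $\theta=\ep$. Then $\gamma(\Phi_I)=\Theta_I$ for all $m,N$ and $I$. Consequently,
\[
\gamma(C_k)=(-1)^kq^{k(2k-3)}\sum_I\Theta_I^*\Theta_I\quad\text{for }\so_N,\qquad
\gamma(D_k)=q^{2k}\sum_I\mu(I)\,\Theta_I^*\Theta_I\quad\text{for }\spp_N.
\]
\end{theorem}

For the other sign we use generating functions. Let $\Lambda$ be the quotient of the tensor algebra of $V$ by the ideal generated by the image of $R-\kappa$. Let $\xi_i$ be the image of $e_i$. Then $\xi_j\xi_i=\kappa\xi_i\xi_j$ for $i<j$, and the monomials $\xi_I$ with admissible $I$ form a basis. In the algebra $\operatorname{End}\Pc\ot\Lambda$ put
\[
\mathbf s=\sum\gamma(s_{ij})\,\xi_i\xi_j,\qquad
\mathbf o=\sum\om_{kl}\,\ell^-_{ik}\ell^-_{jl}\,\xi_i\xi_j,\qquad
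\Theta^{(k)}=\sum_{|I|=2k}\Theta_I\,\xi_I.
\]
The element $\mathbf o$ deforms the constant $\sum\om_{ij}\xi_i\xi_j$.

\begin{theorem}\label{T42}
Let $\theta=-\ep$. Then
\[
\sum_{|I|=2k}\gamma(\Phi_I)\,\xi_I=\sum_{j=0}^k\frac{q^{\,\ep j(k-j)}}{z^{k-j}\,[k-j]!}\;\Theta^{(j)}\,\mathbf o^{\,k-j}.
\]
\end{theorem}

With Theorem \ref{T32}, this gives $\gamma(D_k)$ for $\so_N$ and $\gamma(C_k)$ for $\spp_N$. To prove the two theorems, introduce the maps
\[
X_a(f\ot e_i)=fx_{ai},\qquad \nabla_af=\sum_i\partial_{ai}f\ot e_i,\qquad \Omega_1f=\sum\om_{kl}\,\ell^-_{ik}\ell^-_{jl}f\ot e_i\ot e_j.
\]
Extend them by the identity to any further factors $V$ on the right. Then $\hat X_a=X_a\Omega_1$ sends $f$ to $\sum_j\hat x_{aj}f\ot e_j$. The map $\Omega_1$ is given by \eqref{SM} with all exponents equal to $-1$. Define $\Omega_p$ in the same way as $S_p$. Then
\begin{equation}\label{Om}
\Omega_2=R_1^{-1}R_2^{-1}\Omega_1,\qquad R_1\Omega_1=r\Omega_1,\qquad R_1\Omega_2\Omega_1=R_3\Omega_2\Omega_1.
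\end{equation}
The last relation is \eqref{RE}, with $\om\ot\om$ carried across $\Pc$ by the braiding.

Split the sum over $\tau$ in the inner product into cosets. This gives
\begin{equation}\label{der}
\sum_aw_a\ot\nabla_a(w\ot v)=\sum_{p=1}^dR_{d-1}\cdots R_p\,w\ \ot\ R_{d-1}\cdots R_p\,v ,
\end{equation}
where on the right the last factors $W$ and $V$ are split off. Thus $\nabla_a$ and $X_a$ act on the factors $V$ through the Hecke algebra, and so
\begin{equation}\label{nat}
\nabla_aS_p=S_{p+1}\nabla_a,\qquad\nabla_a\Omega_p=\Omega_{p+1}\nabla_a,\qquad\Omega_1X_a=X_a\Omega_2.
\end{equation}
The next identity rests on the expression of a Jucys--Murphy element through coordinates and derivatives, as in the case of $\gl_N$ [GPS].

\begin{proposition}\label{P43}
On $\Pc$ we have $S_1=\Omega_1+zR_1^{-1}\sum_a\hat X_a\nabla_a$.
\end{proposition}

\begin{proof}
Number all the factors $V$, and write $O_d$ for the map $\Omega_1$ on $V^{\ot d}$. It commutes with $\Hc_d$, and $O_{d-1}\ot1=R_{d+1}R_dO_d$. Use \eqref{der} and move the Hecke operators from $w$ to the other side. We get
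\[
\sum_a\hat X_a\nabla_a(w\ot v)=w\ot R_{d+1}\sum_{p=1}^dR_p\cdots R_{d-1}R_dR_{d-1}\cdots R_p\,O_dv.
\]
The last sum over $p$ equals $z^{-1}(R_d\cdots R_1R_1\cdots R_d-1)$. Also $R_d\cdots R_1R_1\cdots R_d\,O_d$ is the map \eqref{SM}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T41} and \ref{T42}]
For a map $F:\Pc\to\Pc\ot V^{\ot l}$ let $\pi F$ be its image in $\operatorname{End}\Pc\ot\Lambda$. Then $\pi$ takes compositions to products, and $\pi R_pF=\kappa\,\pi F$. We have $\mathbf s=\pi S_1$ and $\mathbf o=\pi\Omega_1$. Put
\[
\mathbf n_k=\sum_{a_1,\dots,a_k}\pi\,\hat X_{a_k}\cdots\hat X_{a_1}\nabla_{a_1}\cdots\nabla_{a_k}.
\]
By \eqref{nat}, the product $\mathbf n_k\mathbf s$ is obtained by inserting $S_{k+1}$ between $\hat X_{a_1}$ and $\nabla_{a_1}$. Now $S_{k+1}$ is $S_1$ multiplied on the left by operators $R_p^{\pm1}$ with total exponent zero. These pass through the $\hat X_a$ and disappear under $\pi$, so we may insert $S_1$ instead. In the same way, by \eqref{Om}, the product $\kappa^{2k}\mathbf n_k\mathbf o$ is obtained by inserting $\Omega_1$. Proposition \ref{P43} gives $\mathbf n_k(\mathbf s-\kappa^{2k}\mathbf o)=z\kappa^{-1}\mathbf n_{k+1}$. Hence
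\begin{equation}\label{cap}
(\mathbf s-\mathbf o)(\mathbf s-\kappa^2\mathbf o)\cdots(\mathbf s-\kappa^{2k-2}\mathbf o)=z^k\kappa^{-k}\,\mathbf n_k.
\end{equation}

Regard $\pi\nabla_{a_1}\cdots\nabla_{a_k}$ and $\pi\hat X_{a_k}\cdots\hat X_{a_1}$ as linear functions of $w_{a_1}\ot\dots\ot w_{a_k}$. We claim that applying $R_p$ to the argument multiplies each function by $\kappa$. For the first, this is the adjoint of the defining relations of $\Pc$. For the second, write $\hat X_b\hat X_a=X_bX_a\Omega_2\Omega_1$. Applying $R$ to $w_a\ot w_b$ amounts to inserting $R_1$ in front of $\Omega_2\Omega_1$. By \eqref{Om} we may insert $R_3$ instead, and this becomes $\kappa$ under $\pi$.

So the value of either function at a rearrangement $\mathbf a$ of an admissible $A$ is $\kappa^{\inv\mathbf a}$ times its value at $A$, and the remaining values are zero. The values at $A$ are $\sum_K\partial_{AK}\xi_K$ and $\sum_J\hat x_{AJ}\xi_J$. By the definition of $\mu(A)$ we get $\kappa^{-k}\mathbf n_k=[k]!\,\Theta^{(k)}$. On the other hand, $\mathbf s^k=z^k[k]!\sum_I\gamma(\Phi_I)\xi_I$.

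If $\theta=\ep$, then $\kappa\neq r$, so $\mathbf o=0$ by \eqref{Om}. Now \eqref{cap} and Theorem \ref{T31} give Theorem \ref{T41}.

If $\theta=-\ep$, note that $\mathbf o\mathbf s=\pi S_3\Omega_1=\pi S_1\Omega_1=\mathbf s\mathbf o$, because $\Omega_1$ is equivariant. Theorem \ref{T42} follows from \eqref{cap} and the $q$-binomial expansion
\[
\mathbf s^k=\sum_{j=0}^kq^{-\theta j(k-j)}\qb kj\,\prod_{i=0}^{j-1}(\mathbf s-\kappa^{2i}\mathbf o)\cdot\mathbf o^{\,k-j}.\qedhere
\]
\end{proof}

Let $\theta=\ep$ and $q\to1$. By Proposition \ref{P43}, the coefficients of $\mathbf s/z$ tend to the standard generators of $\g$. So $\Phi_I$ tends to their Pfaffian, or to their Hafnian divided by $\prod f_i!$. Theorems \ref{T31} and \ref{T41} then become [MN, Theorems 4.1 and 5.1], written in another basis.

\section{Capelli identities for $\U_q(\spp_{2m})$ and $\U_q(\so_{2m})$}

Let $\g'=\spp_{2m}$ if $\g=\so_N$, and $\g'=\so_{2m}$ if $\g=\spp_N$. An action of $\U_q(\g')$ commuting with $\gamma$ was found in [ST]; it is of the oscillator type introduced in [H]. We construct it directly in our conventions.

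Weights of $\g'$ are vectors in the Euclidean space $\mathbb R^m$. For $0<a<m$ the simple root $\alpha_a$ has the entries $-1,1$ in the positions $a,a+1$. The simple root $\alpha_0$ is $(2,0,\dots,0)$ for $\spp_{2m}$ and $(1,1,0,\dots,0)$ for $\so_{2m}$. Put $q_0=q^{(\alpha_0,\alpha_0)/2}$. Give an element of $\Pc$ with row degrees $d_1,\dots,d_m$ the weight $(d_1+\frac N2,\dots,d_m+\frac N2)$. Let $K_a$ act on vectors of weight $\nu$ as $q^{(\alpha_a,\nu)}$. For $\so_2$ there are no roots, and $\U_q(\so_2)$ will mean the algebra of Laurent polynomials in $q^{2\nu_1}$.

For $a>0$ let $E_aw_a=w_{a+1}$ and $F_aw_{a+1}=w_a$, the other basis vectors being killed. The coproducts $E_a\ot1+K_a\ot E_a$ and $F_a\ot K_a^{-1}+1\ot F_a$ commute with $R$, so these operators act on $\Pc$. Let $E_0$ be left multiplication by $\varrho=\sum\om_{ij}\,x_{1i}\,x_{1'j}$.

\begin{lemma}\label{L51}
We have $E_0^*E_0-q_0^2E_0E_0^*=c\,(1-K_0^2)$ with a constant $c\ne0$.
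\end{lemma}

\begin{proof}
Let $b\in\{1,2\}$ be the size of the blocks. Only the first $b$ rows are involved, so by \eqref{norm} we may assume that $m=b$. As a Euclidean space, $\Pc$ is then the ordered tensor product of the subalgebras generated by the blocks of columns $\beta=1,\dots,N/b$. Let $n_\beta$ be the degree in the block $\beta$.

Up to a scalar, $\varrho=\sum q^{b\beta}\varrho_\beta$. Here $\varrho_1$ is $x_{11}^2$ or $x_{11}x_{22}-q^{-1}x_{12}x_{21}$, and $\varrho_\beta$ is its copy in the block $\beta$. The element $\varrho_\beta$ is central in its own subalgebra, and $\varrho_\beta x_{ai}=q_0x_{ai}\varrho_\beta$ when $i$ lies in an earlier block. Hence $E_0$ is proportional to the sum of the operators
\[
T_\beta=q^{b\beta}q_0^{\,n_1+\dots+n_{\beta-1}}L_\beta,
\]
where $L_\beta$ multiplies the factor $\beta$ by $\varrho_\beta$. We have $T_\alpha^*T_\beta=q_0^2T_\beta T_\alpha^*$ for $\alpha\ne\beta$. The remaining terms telescope, provided that $L_1^*L_1-q_0^2L_1L_1^*$ is a nonzero multiple of $1-q^{2b}q_0^{2n_1}$.

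For $b=1$ this follows from \eqref{norm} and $(k+1)_q(k+2)_q-q^4(k)_q(k-1)_q=(2)_q(2k+1)_q$.

For $b=2$ consider the monomial $x_{11}^{k_1}x_{12}^{k_2}x_{21}^{k_3}x_{22}^{k_4}$. We have $L_1=L'-q^{-1}L''$, where $L'$ raises $k_1,k_4$ by one and multiplies by $q^{k_2+k_3}$, while $L''$ raises $k_2,k_3$ by one. Again $L'^*L''=q^2L''L'^*$. Since $(k+1)_q(l+1)_q-q^2(k)_q(l)_q=(k+l+1)_q$, the required eigenvalue is
\[
q^{2k_2+2k_3}(k_1+k_4+1)_q+q^{-2}(k_2+k_3+1)_q=q^{-2}(n_1+2)_q.\qedhere
\]
\end{proof}

\begin{proposition}
Put $F_0=K_0^{-1}E_0^*\big/\bigl(c\,(q_0-q_0^{-1})\bigr)$. The operators $E_a,F_a,K_a$ with $0\le a<m$ define a representation $\gamma'$ of $\U_q(\g')$ that commutes with $\gamma$.
\end{proposition}

\begin{proof}
They commute with $\gamma$ because $\om$ is equivariant and $\U'_q(\g)$ is closed under adjoints. The relations with the $K_a$, and those not involving the index $0$, are clear. Lemma \ref{L51} gives the relation for $[E_0,F_0]$. For $a>0$ we have $F_a\varrho=0$, so $[E_0,F_a]=0$. For every $a$ the operator $E_a^*$ is proportional to $K_aF_a$. Taking adjoints therefore gives $[E_a,F_0]=0$.

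These relations imply that each Serre expression $Y$ in the $E_a$ commutes with all $F_a$; see [J, Chapter 4]. We show that $Yf=0$ for homogeneous $f$, by induction on $\sum a\,d_a$. We have $F_aYf=YF_af=0$ for all $a$. So $Yf$ is orthogonal to $\sum E_a\Pc$, to which it belongs. Hence $Yf=0$. The Serre relations for the $F_a$ follow by taking adjoints.
\end{proof}

The half-sum of the positive roots of $\g'$ has the entries $\rho'_a=a-(1-\ep)/2$. We use the following consequence of the Harish-Chandra theorem [J, Chapter 6]. For each symmetric polynomial in the $[\nu_a-\rho'_a]^2$ there is a unique central element of $\U_q(\g')$ acting by that polynomial on every module of lowest weight $\nu$. Let $C'(u)$ correspond in this way to
\[
\prod_{a=1}^m\frac{u-[\nu_a-\rho'_a]^2}{u-[\rho'_a]^2}.
\]
Define $C'_k$ and $D'_k$ from $C'(u)$ by \eqref{CD}, with $h$ replaced by $h'=m+(1+\ep)/2$.

\begin{proposition}\label{P53}
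We have
\[
\gamma'\bigl(C'(u)\bigr)\prod_{a=1}^m\bigl(u-[h'-a]^2\bigr)=\gamma\bigl(C(u)\bigr)\prod_{a=1}^m\bigl(u-[h-a]^2\bigr).
\]
\end{proposition}

\begin{proof}
The common kernel of all the $F_a$ is the orthogonal complement of $\sum E_a\Pc$. So it generates $\Pc$ under $\gamma'$, and it is enough to check the equality on this kernel.

Let $\mathcal I_2$ be the image of $W^{\ot2}\ot\om$ in $\Pc_2$, and let $\mathcal I=\mathcal I_2\Pc$. The space $\mathcal I_2$ is generated from $\varrho$ by the $E_a$ with $a>0$. Since $(E_ag)f=E_a(gf)-(K_ag)(E_af)$, we get $\mathcal I\subset\sum_{a\ge0}E_a\Pc$. So the common kernel embeds equivariantly in
\[
\Pc/\mathcal I=\bigoplus_dW^{\ot d}\ot_{\Hc_d}\Tc_d.
\]
By Schur--Weyl duality [Ji], a vector of this space with row degrees $\la_1,\dots,\la_m$ that is killed by $F_1,\dots,F_{m-1}$ lies in a copy of $V_\la$. Its weight $\nu$ satisfies $\nu_a-\rho'_a=\la_a+h-a$. By \eqref{eig}, both sides of the equality act on the corresponding part of the kernel as $\prod_a(u-[\la_a+h-a]^2)$.
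\end{proof}

\begin{theorem}\label{T54}
Put $e=m+\ep-\frac N2$. For both dual pairs we have
\begin{align*}
\gamma'(C'_k)&=\sum_{l=0}^k\gamma(C_l)\qb{m-l}{k-l}\prod_{i=0}^{k-l-1}[e-i]\,\bigl[\tfrac N2-l-i\bigr]&&(1\le k\le m),\\
\gamma'(D'_k)&=\sum_{l=0}^k\gamma(D_l)\qb{m+k-1}{k-l}\prod_{i=0}^{k-l-1}[-e-i]\,\bigl[\tfrac N2+l+i\bigr]&&(k\ge1).
\end{align*}
\end{theorem}

\begin{proof}
Put $\phi_p^x=\prod_{j=0}^{p-1}(u-[x+j]^2)$. We need a form of the $q$-Saalsch\"utz sum:
\begin{equation}\label{conn}
\phi^x_p=\sum_{s=0}^pc_{ps}\,\phi^{x'}_{p-s},\qquad c_{ps}=\qb ps\prod_{i=0}^{s-1}[x'-x-i]\,[x'+x+p-1-i].
\end{equation}
By induction on $p$ it amounts to $c_{p+1,s}=c_{ps}+[x'-x-s+1][x'+x+2p-s+1]\,c_{p,s-1}$. After cancellation this is the identity $[a+b][c]=[a][c-b]+[b][c+a]$ with $a=p+1-s$, $b=s$ and $c=x+x'+p$.

Take $x=h-m$ and $x'=h'-m$. Then $x'-x=e$ and $x'+x=\frac N2+1-m$. Both sides in Proposition \ref{P53} are polynomials in $u$, so that proposition and its reciprocal read
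\[
\sum_{k=0}^m\gamma'(C_k')\,\phi^{x'}_{m-k}=\sum_{l=0}^m\gamma(C_l)\,\phi^x_{m-l},\qquad
\sum_{k\ge0}\frac{\gamma'(D'_k)}{\phi^{x'}_{m+k}}=\sum_{l\ge0}\frac{\gamma(D_l)}{\phi^x_{m+l}}.
\]
The first formula of the theorem now follows from \eqref{conn}. For the second, multiply by $\phi^{x'}_{m+k-1}$. On the right, expand this polynomial by \eqref{conn} with $x$ and $x'$ exchanged. Then take the coefficient of $u^{-1}$, which for $\phi^x_p/\phi^x_{s+1}$ equals $\delta_{ps}$.
\end{proof}

Together with Section 4, this gives explicit operators for all $C_k'$ and $D_k'$. At $q=1$, the first formula for $\ep=1$ is [MN, Theorem 4.4], and the second for $\ep=-1$ is [MN, Theorem 5.3].

\section{The Sklyanin determinant}

Finally we give a determinantal formula for $C(u)$. By \eqref{rec}, this series is a rational function of $u$ on each $M$. Put
\[
R_p(a)=R_p+\frac{za}{1-a},\qquad S_p(c)=(1-cR_p)S_p.
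\]
Attach labels to the tensor factors. To \emph{cross} two neighbouring factors with labels $\alpha,\beta$ means to apply $R(\beta/\alpha)$ and exchange the labels. By the Yang--Baxter equation [Ji], a sequence of crossings in which no two labels meet twice depends only on the resulting permutation.

Let $c_p=\ep wq^{N+1-2p}$ for $p=1,\dots,N$, where $w$ is a variable. Let $\Xi$ be the sequence of crossings
\[
(c_1^{-1},c_1,\dots,c_N^{-1},c_N)\ \longrightarrow\ (c_1^{-1},\dots,c_N^{-1},c_1,\dots,c_N).
\]
Take $\theta=1$, so that the image of $P_N$ is spanned by one vector $\eta\in V^{\ot N}$. Define
\[
\Delta_M=P_N\,\Xi\,S_1(c_1)\cdots S_1(c_N)\ :\ M\to M\ot V^{\ot 2N}.
\]
If vectors of $V^{\ot N}\ot V^{\ot N}$ are read as matrices, the crossings become transposed $R$-matrices. Then $\Delta_M$ is, up to conventions, the product that defines the Sklyanin determinant in [MRS]. Let $\Delta_0\in V^{\ot2N}$ be its value for $M=\mathbb R$.

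\begin{theorem}\label{T61}
The vector $\Delta_0$ is a nonzero multiple of $\eta\ot\eta$, and $\Delta_Mv=C(\br w)\,v\ot\Delta_0$ for all $v\in M$.
\end{theorem}

\begin{lemma}\label{L62}
Let $\Pi$ project $M\ot V$ orthogonally onto the eigenspace of $y_1$ with eigenvalue $y$, and put $s=\ep q^N/y$. Then $\Pi S_2(c)=\Pi R_1(sc)R_2(s/c)S_1(c)$.
\end{lemma}

\begin{proof}
Write $R_1(sc)=R_1+\alpha$ and $R_2(s/c)=R_2^{-1}-\beta$, where $\alpha=zsc/(1-sc)$ and $\beta=zc/(s-c)$. Use \eqref{slide} and $R_1R_2^{-1}-R_1^{-1}R_2=z(R_2^{-1}-R_1^{-1})$. The right side minus the left side becomes
\[
\Pi\Bigl(cz\,(1-R_2^{-1}R_1)+\alpha R_2^{-1}(1-cR_1)-\beta(R_1+\alpha)(1-cR_1)\Bigr)S_1.
\]
Here $\Pi$ commutes with $R_2$, and $\Pi R_1S_1=s\,\Pi S_1$ by \eqref{y2}. Since $R_1^2=1+zR_1$, the expression equals
\[
\bigl(\alpha(1-cs)-czs\bigr)R_2^{-1}\Pi S_1+\bigl(cz-\beta(s-c)\bigr)\Pi S_1=0.\qedhere
\]
\end{proof}

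\begin{proof}[Proof of Theorem \ref{T61}]
The operator $R(q^2)$ is a nonzero multiple of $P_2$. The sequence of crossings that reverses $(c_1^{-1},\dots,c_N^{-1})$ is divisible on either side by each $R_p(q^2)$, and it does not kill $\eta$. So it is a nonzero multiple of $P_N$.

By Lemma \ref{L21}, $R_1(a)R_2(b)(\om\ot\om)=R_3(a)R_2(b)(\om\ot\om)$ for all $a,b$. Perform the crossings among the factors $2p-1,\dots,2p+2$ first. This gives
\[
R_p(q^2)\,\Xi\,\om^{\ot N}=R_{N+p}(q^2)\,\Xi'\om^{\ot N},
\]
where $\Xi'$ is $\Xi$ with $c_p$ and $c_{p+1}$ exchanged. Hence $\Delta_0$ is a multiple of $\eta\ot\eta$. It is nonzero, as one sees at $q=1$ from $\det[\om_{ij}]\ne0$.

We also need the standard equality
\begin{equation}\label{qdet}
R_1(a)R_2(aq^2)\cdots R_N(aq^{2N-2})(\eta\ot v)=\chi(a)\,v\ot\eta,\qquad\chi(a)=\frac{q-a/q}{1-a},
\end{equation}
for $v\in V$. Indeed, the product maps $\eta\ot V$ to $V\ot\eta$ by the Yang--Baxter equation. It commutes with $\U_q(\gl_N)$, so it is a scalar. The residue at the pole of the $p$-th factor with $p>1$ contains $R_{p-1}(q^{-2})$, which kills $\eta$. The values at $a=0$ and $a=\infty$ are $q$ and $q^{-1}$. These facts determine $\chi(a)$.

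Assume the theorem for $M$, and apply Lemma \ref{L62} to each $S_2(c_p)$ in $\Pi\Delta_{M\ot V}$. The product $S_2(c_1)\cdots S_2(c_N)$ is replaced by $S_1(c_1)\cdots S_1(c_N)$, followed by the crossings that carry the last factor, labelled $s$, to the first position. By the Yang--Baxter equation these crossings can be performed after $P_N\Xi$. They then meet the labels $(c_N^{-1},\dots,c_1^{-1},c_1,\dots,c_N)$. By the inductive assumption and \eqref{qdet}, they contribute the scalar
\[
\chi(sc_N)\,\chi(s/c_1)=\chi\Bigl(\frac{qw}y\Bigr)\,\chi\Bigl(\frac q{wy}\Bigr)=\frac{\br w-\br{qy}}{\br w-\br{y/q}}.
\]
By \eqref{rec}, this is the factor by which $C(\br w)$ changes on the image of $\Pi$ when $M$ is replaced by $M\ot V$. Summing over the eigenspaces of $y_1$ completes the induction.
\end{proof}

Thus the normalized Sklyanin determinant has the eigenvalues \eqref{eig}, and the results of Sections 3 and 4 give the Capelli identities for it that were asked for in [MRS].

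\end{document}
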